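\documentclass[nofootinbib,notitlepage,aps,pra]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\su}{\mathfrak{su}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ot}{\otimes}
\newcommand{\cS}{{\cal S}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cX}{{\cal X}}
\newcommand{\result}[1]{\medskip\noindent\textbf{Result #1.}}

\begin{document}

\title{Real $\kappa$-de Sitter and $\kappa$-Poincar\'e symmetries of
Chern-Simons (2+1)D gravity with any number of particles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The timelike $\kappa$-(anti-)de Sitter and $\kappa$-Poincar\'e symmetries
satisfy the Fock-Rosly condition for (2+1)D gravity only if Newton's constant
$G$ is imaginary. We realize them for real $G$, for any cosmological constant
$\Lambda$, genus and number of particles, with an $r$-matrix that depends on
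the total holonomy. In genus zero we construct an explicit Poisson isomorphism
between $N$ gravitating spinning particles and $N$ independent particles
composed with the $\kappa$-coproduct. It covers the whole sector of total mass
below $1/4G$ for $\Lambda\le0$, and an explicit open domain for $\Lambda>0$.
For $\Lambda=0$ it lifts to a unitary equivalence. It preserves the masses and
spins of nested clusters of particles, and we prove that no Poisson map can do
so for two overlapping pairs.
\end{abstract}

\maketitle

\section{Introduction}

The $\kappa$-Poincar\'e Hopf algebra~\cite{LRNT,MR} and its (anti-)de Sitter
versions are among the most studied models of relativistic symmetry at the
Planck scale. Their predictions for systems of particles come from the
coproduct, which prescribes how energies, momenta and angular momenta add up.
A derivation from gravity should therefore produce both the algebra of the
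charges and their composition law.

The question can be posed exactly in (2+1) dimensions, where gravity is a
Chern-Simons theory~\cite{AT,Witten}. Its phase space is described by
holonomies, with a Poisson bracket that Fock and Rosly expressed through a
classical $r$-matrix~\cite{FR}. The isometry group acts on the holonomies as a
Poisson-Lie group. After early arguments in favour of
$\kappa$-symmetries~\cite{ASS,FKS}, Meusburger and Schroers showed that the
usual, timelike, $\kappa$ $r$-matrix cannot enter the Fock-Rosly bracket of
real gravity, for any $\Lambda$~\cite{MS}.

Rosati~\cite{Rosati} then derived the $\kappa$-de Sitter algebra, for one
particle, from an $r$-matrix whose symmetric part is the gravitational Casimir
multiplied by $i/\kappa$. This symmetric part is imaginary, so the Fock-Rosly
bracket it defines is that of gravity with imaginary $G$. Later work on the
compatible $r$-matrices~\cite{OS,KLT} does not remove the obstruction
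of~\cite{MS}, and the role of $\kappa$-Poincar\'e symmetry in three dimensions
is listed as an open question in~\cite{Trz}.

The aim of this work is to obtain the timelike $\kappa$-symmetries, together
with their coproduct, from gravity with real $G$. We prove the following, for
every $\kappa>0$.
\begin{enumerate}
\item For any $\Lambda$, genus and number of particles, the gravitational
bracket is induced by a real Poisson bracket on the holonomies with timelike
$\kappa$-(anti-)de Sitter symmetry. The hypothesis of~\cite{MS} that we drop is
that the $r$-matrix is constant.
\item In genus zero, on a sector specified below, this phase space is
isomorphic to an open set in the product of $N$ one-particle phase spaces of
the $\kappa$-algebra. The total charges are given by the coproduct.
\item For $\Lambda=0$ the corresponding Hilbert spaces are unitarily
equivalent.
\item The isomorphism preserves the masses and spins of the clusters
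$(12),(123),\dots$ No Poisson map preserves those of both $(12)$ and $(23)$.
\end{enumerate}

The mechanism behind the first result is due to Balog, Feh\'er and Palla, who
used monodromy-dependent $r$-matrices to realize arbitrary Poisson-Lie
symmetries in the chiral WZNW model~\cite{BFP}. The momentum map in that
setting was found in~\cite{FM}. We transfer this mechanism to gravity and give
a direct proof. Other dynamical $r$-matrices arise in (2+1)D gravity from gauge
fixing~\cite{MSch,MPS}. The second result has precedents for compact
groups~\cite{Jeffrey,AMW,KMT}, and related results for $SU(1,1)$ are
in~\cite{FL}. Its proof uses the bending flows of~\cite{Goldman,KMT}. Our
coordinates extend to centre-of-mass motion, spin, cosmological constant and
the $\kappa$-deformed case those found for the Deroin-Tholozan representations
in~\cite{DT,Maret}. To our knowledge the equivalence of gravitating and
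$\kappa$-deformed particles, its quantum version and its optimality are new.

The paper is organized as follows.\\
In Sec.~\ref{sec:algebra} we write the $\kappa$-algebras in a form valid for
all $\Lambda$.\\
In Sec.~\ref{sec:r} we recall the Chern-Simons phase space and construct the
real bracket.\\
In Sec.~\ref{sec:coproduct} we find canonical coordinates for both
$N$-particle systems and obtain the isomorphism.\\
In Sec.~\ref{sec:quantum} we treat the quantum theory at $\Lambda=0$, and in
Sec.~\ref{sec:overlap} the overlapping clusters.

We set the speed of light and $\hbar$ to $1$, and write $\gamma=4\pi G$.

\section{Algebra of symmetries for any cosmological constant}
\label{sec:algebra}

Greek indices are raised with $\eta=\text{diag}(1,-1,-1)$, and
$\epsilon^{012}=-1$. Latin indices $a,b=1,2$ are summed with a plus sign, and
$\epsilon_{12}=1$. We put $e=(1,0,0)$,
$(U\times V)^\mu=\epsilon^{\mu\nu\rho}U_\nu V_\rho$ and
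$[U,V,W]=U\cdot(V\times W)$. Since $\det\eta=1$, the usual identities hold:
\begin{equation}
U\times(V\times W)=(U\cdot W)V-(U\cdot V)W,\qquad
\sum_{\rm cyc}(u\cdot V_1)[v,V_2,V_3]=(u\cdot v)[V_1,V_2,V_3].
\label{ids}
\end{equation}
The Lorentz algebra $\su(1,1)$ acts through vector fields $D^\mu$ with
$[D^\mu,D^\nu]=\epsilon^{\mu\nu\rho}D_\rho$. A triple of functions $V$ is a
\emph{vector} if $D(b\cdot V)=b\times V$ for constant $b$, that is
\begin{equation}
D^0V^a=\epsilon_{ab}V^b,\qquad D^aV^b=-\epsilon_{ab}V^0,\qquad
D^aV^0=-\epsilon_{ab}V^b .
\label{vector}
\end{equation}

Following~\cite{Meus,MS}, we use the ring $R$ of numbers
$f=f_{(0)}+\theta f_{(1)}$ with $\theta^2=-\Lambda$. The isometry algebra is
$\su(1,1)\ot R$, with Lorentz generators $\cJ^\mu=D^\mu$ and translations
$\cP^\mu=\theta D^\mu$. Analytic manifolds, maps and identities, together with
their parameters, extend to $R$ as follows. For $\Lambda=0$ one passes to the
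tangent bundle, with $f(x+\theta y)=f(x)+\theta\,df_x(y)$. For $\Lambda<0$ one
takes two copies, with components $f_{(0)}\pm\sqrt{-\Lambda}f_{(1)}$. For
$\Lambda>0$ one continues holomorphically, with $\theta=i\sqrt\Lambda$. An
$R$-valued Poisson bracket defines a \emph{real} Poisson bracket by
\begin{equation}
\{f_{(1)},g_{(1)}\}=\{f,g\}_{(1)},\quad
\{f_{(0)},g_{(1)}\}=\{f_{(1)},g_{(0)}\}=\{f,g\}_{(0)},\quad
\{f_{(0)},g_{(0)}\}=-\Lambda\{f,g\}_{(1)} .
\label{real}
\end{equation}
Under this rule the tensor $D^\mu\ot D^\nu$ becomes
$\cJ^\mu\ot\cP^\nu+\cP^\mu\ot\cJ^\nu$. In particular the Casimir of $\su(1,1)$
becomes the Casimir of the gravitational scalar product. It is therefore enough
to do each calculation for $\su(1,1)$ and its complexification.

We collect energy $E$, angular momentum $J$, momenta $P_a$ and boosts $K_a$
into $\xi^0=E+\theta J$ and $\xi^a=P_a+\theta\epsilon_{ab}K_b$. The timelike
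$\kappa$-(anti-)de Sitter Poisson-Hopf algebra is
\begin{equation}
\begin{gathered}
\{\xi^0,\xi^a\}=\epsilon_{ab}\xi^b,\qquad
\{\xi^1,\xi^2\}=-\kappa\sinh(\xi^0/\kappa),\\
\Delta\xi^0=\xi^0\ot1+1\ot\xi^0,\qquad
\Delta\xi^a=\xi^a\ot e^{\xi^0/2\kappa}+e^{-\xi^0/2\kappa}\ot\xi^a .
\end{gathered}
\label{kappa}
\end{equation}
For instance, (\ref{real}) gives $\{E,P_a\}=\Lambda K_a$ and
$\{K_a,P_b\}=-\delta_{ab}\,\kappa\sinh(E/\kappa)\cos(\sqrt\Lambda J/\kappa)$.
For $\Lambda>0$, replacing brackets by commutators gives the Hopf algebra
of~\cite{Rosati}, up to the constant rescaling of $P_a$ and $K_a$ made there.
For $\Lambda=0$ it gives $\kappa$-Poincar\'e in the standard basis.

We will use the embedding coordinates of momentum space (see
e.g.~\cite{KN}),
\begin{equation}
A=\cosh\frac{\xi^0}{\kappa}-\frac{\xi^a\xi^a}{2\kappa^2},\qquad
B^0=\kappa\sinh\frac{\xi^0}{\kappa}+\frac{\xi^a\xi^a}{2\kappa},\qquad
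B^a=e^{\xi^0/2\kappa}\xi^a,\qquad
Z=A+\frac{B^0}{\kappa}=e^{\xi^0/\kappa}.
\label{AB}
\end{equation}
They obey $A^2-B^2/\kappa^2=1$, where $B^2=B\cdot B$, and $A$ is a Casimir.
In these variables (\ref{kappa}) reads
\begin{equation}
\{Z,B^a\}=\frac{Z}{\kappa}\epsilon_{ab}B^b,\qquad
\{B^a,B^b\}=-\epsilon_{ab}ZB^0,\qquad
\Delta Z=Z\ot Z,\qquad \Delta B^a=B^a\ot Z+1\ot B^a .
\label{ZB}
\end{equation}
A \emph{$\kappa$-particle} of mass $m$ and spin $s$ has as phase space the
shell $A=\cosh(\mu/\kappa)$, with $\mu=m+\theta s$. For $\Lambda\le0$ we take
the positive energy sheet. For $\Lambda>0$ we use $Z\neq0$ and $B^a$ as
coordinates, so that $J$ is defined modulo $2\pi\kappa/\sqrt\Lambda$.

For any triple of functions $v$ define the bivector
$\beta_v(F,H)=[v,DF,DH]$. By (\ref{ids}), for a vector $V$ and constant $b$,
\begin{equation}
\beta_v(b\cdot V,F)=(v\cdot V)\,b\cdot DF-(v\cdot b)\,V\cdot DF .
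\label{betaV}
\end{equation}
The choice $v=e/\kappa$ corresponds to the timelike $r$-matrix
\begin{equation}
r_\kappa=-\frac1\kappa\,\epsilon_{ab}\left(\cJ^a\ot\cP^b+\cP^a\ot\cJ^b\right),
\label{rkappa}
\end{equation}
which is the antisymmetric part of the $r$-matrix of~\cite{Rosati}.

Let $A$ be an invariant function and $B$ a vector, with $A^2-\lambda B^2=1$. We
call $(A,B)$ a \emph{$\lambda$-momentum} for a bivector $\pi$ if
\begin{equation}
\pi(A,F)=\lambda\,B\cdot DF,\qquad \pi(B^\mu,F)=A\,D^\mu F .
\label{moment}
\end{equation}
Take $\lambda=\kappa^{-2}$ and $\{\,,\}=\pi+\beta_{e/\kappa}$. Then
(\ref{betaV}) turns (\ref{moment}) into
\begin{equation}
\{Z,F\}=\frac{Z}{\kappa}D^0F,\qquad \{B^a,F\}=Z\,D^aF .
\label{dress}
\end{equation}
The two sets of relations are equivalent where $Z\neq0$, because $Z$ and $B^a$
are coordinates on the quadric. By (\ref{vector}), they imply the brackets
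(\ref{ZB}). Conversely, given functions with the brackets (\ref{ZB}), the
operators $D^\mu$ defined by (\ref{dress}) annihilate $A$ and act on $B$ as in
(\ref{vector}).

\section{The Chern-Simons phase space and a real $r$-matrix}
\label{sec:r}

\subsection{The Fock-Rosly bracket}

Let space be a surface of genus $\mathsf g$ with $N$ punctures and one boundary
component. The space of holonomies is
\begin{equation}
\cX=C_1\times\dots\times C_N\times {\cal G}^{2\mathsf g},
\end{equation}
where ${\cal G}$ is $SU(1,1)$ over $R$. Choose $2\times2$ matrices $\tau_\mu$
with $i\tau_\mu\in\su(1,1)$ and
$\tau_\mu\tau_\nu+\tau_\nu\tau_\mu=2\eta_{\mu\nu}$. A particle of mass $m_k>0$
and spin $s_k$ has holonomy $g_k$ in the conjugacy class $C_k$ of
$\exp(i\gamma\mu_k\tau_0)$, with $\mu_k=m_k+\theta s_k$. Its deficit angle is
$8\pi Gm_k$. The vector fields $D^\mu$ generate simultaneous conjugation. We
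write the holonomy along the boundary as
\begin{equation}
L=A+i\gamma\,B\cdot\tau,\qquad A^2+\gamma^2B^2=1 .
\end{equation}
A closed universe is obtained by imposing $L=1$ and dividing by conjugation.

We use the following known facts~\cite{FR,AKM} (see~\cite{MSopen} for open
universes). A Fock-Rosly bracket is the sum of an invariant bivector $\pi_G$,
fixed by the scalar product of the action, and of the antisymmetric part of the
$r$-matrix acting by conjugation. On gauge invariant functions only $\pi_G$
contributes, and it gives the Chern-Simons bracket. Put
\begin{equation}
\Jac\pi=\sum_{\rm cyc}\pi\big(F_1,\pi(F_2,F_3)\big),\qquad
T=[DF_1,DF_2,DF_3],\qquad \lambda=-\gamma^2 .
\end{equation}
Then:
\begin{enumerate}
\item[(i)] $\pi_G(L,F)=\frac{i\gamma}{2}(\tau_\mu L+L\tau_\mu)D^\mu F$. In other
words, $(A,B)$ is a $\lambda$-momentum.
\item[(ii)] $\Jac\pi_G=-\lambda T$.
\item[(iii)] For $\mathsf g=0$, (i) also holds for $L_k=g_1\cdots g_k$ when $F$
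depends only on $g_1,\dots,g_k$.
\end{enumerate}
These are the moment map, quasi-Poisson and fusion properties of~\cite{AKM}.
They are algebraic identities, valid for every real form. The relative
normalization of (i) and (ii) can be checked by taking $F_1=b\cdot B$, for
which (i) and invariance give
$\Jac\pi_G=\lambda(B\times b)\cdot(DF_2\times DF_3)=-\lambda T$.

\subsection{The Jacobi identity}

Let $\pi$ be invariant and $v$ arbitrary. Then
\begin{equation}
\Jac(\pi+\beta_v)=\Jac\pi+v^2\,T
+\sum_{\rm cyc}(\pi+\beta_v)(F_1,v^\rho)\,(DF_2\times DF_3)_\rho .
\label{jac}
\end{equation}
The last sum collects the terms in which $v$ is differentiated. Among the other
terms, those linear in $v$ cancel in pairs by the invariance of $\pi$. Those
quadratic in $v$ with two derivatives on $F_2$ combine into a commutator,
\begin{equation}
-\big((v\times DF_1)\times(v\times DF_3)\big)\cdot DF_2
=(v\cdot DF_2)\,[v,DF_3,DF_1],
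\end{equation}
and the cyclic sum of this is $v^2T$ by (\ref{ids}).

For constant $v$, (\ref{jac}) shows that $\pi_G+\beta_v$ is Poisson when
$v^2=-\gamma^2$, and only then if $T\ne0$. For real $G$ the vector $v$ is thus
spacelike, which is the obstruction of~\cite{MS}. The choice $v=e/\kappa$
of~\cite{Rosati} requires $\gamma=\pm i/\kappa$.

Now let $\pi$ be any invariant bivector with a $\lambda$-momentum and with
$\Jac\pi=-\lambda T$. Write $\lambda=c^2$ and
\begin{equation}
A=\cosh c\mu,\qquad B=S(\mu)\,n,\qquad n^2=1,\qquad
S(x)=\frac{\sinh cx}{c}.
\label{mun}
\end{equation}
Where $S(\mu)\neq0$, the relations (\ref{moment}) are equivalent to
\begin{equation}
\pi(\mu,F)=n\cdot DF,\qquad
\pi(n,F)=f_c(\mu)\big(DF-n\,(n\cdot DF)\big),\qquad
f_c(\mu)=c\coth c\mu .
\label{moment2}
\end{equation}
By (\ref{betaV}), $\beta_n(n,F)=DF-n\,(n\cdot DF)$. Hence the invariant bivector
\begin{equation}
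\pi_\perp=\pi-f_c(\mu)\,\beta_n
\qquad\text{satisfies}\qquad
\pi_\perp(\mu,F)=n\cdot DF,\qquad \pi_\perp(n,F)=0 .
\label{perp}
\end{equation}
We apply (\ref{jac}) to $\pi_\perp$ and $v=f(\mu)n$, for any function $f$. Since
\begin{equation}
(\pi_\perp+\beta_v)(F,v)=-f'\,n\,(n\cdot DF)-f^2\big(DF-n\,(n\cdot DF)\big),
\end{equation}
the last sum in (\ref{jac}) is $-(f'+2f^2)T$, and
\begin{equation}
\Jac(\pi_\perp+f\beta_n)=\Jac\pi_\perp-(f'+f^2)\,T .
\label{riccati}
\end{equation}
The function $f_c$ solves $f'+f^2=c^2$. Taking $f=f_c$ we conclude that
$\pi_\perp$ is Poisson.

\subsection{The $\kappa$-de Sitter bracket}

For gravity $c=i\gamma$ and $f_c=\gamma\cot\gamma\mu$. By (\ref{riccati}) we can
trade this function for $f_{1/\kappa}$, after which the constant term
$\beta_{e/\kappa}$ restores the Jacobi identity.

Let $p=\mu n$ be defined by the principal logarithm,
$L=\exp(i\gamma\,p\cdot\tau)$, and set
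\begin{equation}
\{\,,\}_\kappa=\pi_G+h(p^2)\,\beta_p+\beta_{e/\kappa},\qquad
h(\mu^2)=\frac1\mu\left(\frac1\kappa\coth\frac\mu\kappa
-\gamma\cot\gamma\mu\right).
\label{bracket}
\end{equation}
The function $h$ is real on the real axis and regular at the origin, with
$h(0)=(\kappa^{-2}+\gamma^2)/3$. It vanishes identically at the imaginary
coupling $\gamma=\pm i/\kappa$. The bracket is analytic on the invariant open
set $\cX'$ where
\begin{equation}
\tr L\notin(-\infty,-2],\qquad p^2\neq-(j\pi\kappa)^2,\quad j=1,2,\dots
\end{equation}
These conditions refer to the Lorentz part for $\Lambda=0$, and to both
components for $\Lambda<0$. The set $\cX'$ contains all states with elliptic
total holonomy and a neighbourhood of $L=1$. For $\Lambda>0$ it is dense.

Where $p^2\neq0$, and allowing complex $\mu$ and $n$, we have
\begin{equation}
\{\,,\}_\kappa=\pi'+\beta_{e/\kappa},\qquad
\pi'=\pi_\perp+f_{1/\kappa}(\mu)\,\beta_n .
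\label{split}
\end{equation}
By (\ref{riccati}), $\Jac\pi'=-\kappa^{-2}T$, so (\ref{jac}) shows that
(\ref{bracket}) is Poisson. Moreover $\pi'$ satisfies (\ref{moment2}) with
$c=1/\kappa$. Therefore
\begin{equation}
\tilde A=\cosh\frac\mu\kappa,\qquad
\tilde B=\frac\kappa\mu\sinh\frac\mu\kappa\;p
\label{charges}
\end{equation}
is a $\kappa^{-2}$-momentum for $\pi'$. These identities extend to $p^2=0$ by
continuity, since $p^2\ne0$ is dense in the complexified space of holonomies.

Finally, $\pi'$ is invariant. An isometry $g$ thus changes (\ref{split}) only
by replacing $r_\kappa$ with $\text{Ad}_g r_\kappa$. The difference
$r_\kappa-\text{Ad}_g r_\kappa$ is the right-translated Sklyanin bivector,
which is the condition for the action to be Poisson. We have proved the
following.

\result{1} \emph{Let $G>0$ and $\kappa>0$, and let $\Lambda$, $\mathsf g$ and
$N$ be arbitrary. Then (\ref{bracket}) defines a real Poisson bracket on $\cX'$.
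Every gauge invariant function has the same Hamiltonian vector field as in the
Fock-Rosly description of gravity. Conjugation of the holonomies is a Poisson
action of the isometry group with the Sklyanin bracket of $r_\kappa$. Where
$\tilde Z=\tilde A+\tilde B^0/\kappa$ is invertible, the charges
(\ref{charges}) generate this action through (\ref{dress}) and close the
$\kappa$-(anti-)de Sitter algebra (\ref{ZB}).}

\medskip
The condition $L=1$ is $p=0$, where the charges $\xi$ obtained from
(\ref{charges}) and (\ref{AB}) vanish. So the phase space of a closed universe
is a reduction by this $\kappa$-symmetry.

\section{Derivation of the $\kappa$-de Sitter coproduct}
\label{sec:coproduct}

From now on $\mathsf g=0$. We work first over the real numbers, with $\mu_k>0$
and $\sum_k\mu_k<\pi/\gamma=1/4G$, and pass to $R$ at the end of the section.

\subsection{Chains of partial momenta}

A \emph{$c$-chain} is a sequence of points $(A_k,B_k)$, $k=1,\dots,N$, on the
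quadric $A^2-\lambda B^2=1$, with $\lambda=c^2$, such that
\begin{equation}
A_{k-1}A_k-\lambda\,B_{k-1}\cdot B_k=\cosh c\mu_k,\qquad (A_0,B_0)=(1,0).
\label{chain}
\end{equation}
Let $D^\mu$ act on all the $B_k$ as vectors. We consider the bivector $\pi$ for
which
\begin{equation}
\pi(A_k,F)=\lambda\,B_k\cdot DF,\qquad \pi(B_k^\mu,F)=A_k\,D^\mu F
\qquad\text{if $F$ depends only on $(A_j,B_j)$, $j\le k$.}
\label{chainbr}
\end{equation}
These relations give the bracket of any two coordinates. They determine $\pi$
and show that it is invariant. Both $N$-particle systems have this form.

For gravity, write $L_k=A_k+i\gamma B_k\cdot\tau$. The left-hand side of
(\ref{chain}) is $\frac12\tr(L_{k-1}^{-1}L_k)=\frac12\tr g_k$, and
(\ref{chainbr}) is property (iii). So holonomies are $i\gamma$-chains, with
$\pi=\pi_G$.

For $N$ $\kappa$-particles with the product Poisson structure, let $z_k$ and
$b_k^a$ be the charges of particle $k$. The coproduct gives the charges of the
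first $k$ particles as
\begin{equation}
Z_k=Z_{k-1}z_k,\qquad B_k^a=z_kB_{k-1}^a+b_k^a .
\label{partial}
\end{equation}
With $c=1/\kappa$ one has $A-cB^0=(1-c^2B^aB^a)/Z$. Hence the left-hand side of
(\ref{chain}) equals
\begin{equation}
\frac{1-c^2B_k^aB_k^a}{2z_k}+\frac{z_k}{2}\big(1-c^2B_{k-1}^aB_{k-1}^a\big)
+c^2B_{k-1}^aB_k^a=\frac12\left(z_k+\frac{1-c^2b_k^ab_k^a}{z_k}\right),
\label{pairing}
\end{equation}
which is the Casimir $\cosh c\mu_k$ of particle $k$. Conversely, a chain with
all $Z_k\neq0$ determines $z_k$ and $b_k^a$.

If $F$ depends on the first $j\le k$ particles, (\ref{partial}) gives
\begin{equation}
Z_k^{-1}\{B_k^a,F\}=Z_j^{-1}\{B_j^a,F\},\qquad
Z_k^{-1}\{Z_k,F\}=Z_j^{-1}\{Z_j,F\}.
\end{equation}
So the operators $D^\mu$ that the total charges define by (\ref{dress}) act on
each $B_j$ as on a vector, and (\ref{dress}) holds for cluster $k$ with these
same operators. By the equivalence of (\ref{moment}) and (\ref{dress}), the
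bivector $\pi=\{\,,\}-\beta_{e/\kappa}$ obeys (\ref{chainbr}). It also has
$\Jac\pi=-\kappa^{-2}T$, by (\ref{jac}). The decomposition (\ref{perp}) then
applies, with the total momentum $(A_N,B_N)$, and the product bracket of the
$\kappa$-particles is
\begin{equation}
\{\,,\}=\pi_\perp+f_{1/\kappa}(\mu)\,\beta_n+\beta_{e/\kappa}.
\label{product}
\end{equation}
This has the same form as (\ref{split}). It remains to compare the two Poisson
bivectors $\pi_\perp$.

\subsection{Canonical coordinates}

We treat $c=i\gamma$ and $c=1/\kappa$ together. As in (\ref{mun}), put
$A_k=\cosh cM_k$ and $B_k=S(M_k)n_k$. Thus $M_k$ is the mass of the cluster
$(1\dots k)$, with $M_1=\mu_1$, $M_N=\mu$ and $n_N=n$. For $k\geq2$ define
\begin{equation}
I_k=M_k-M_{k-1}-\mu_k,\qquad x_k=\tfrac12(M_k+M_{k-1}+\mu_k).
\end{equation}
The constraint (\ref{chain}) can be written in either of the forms
\begin{equation}
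n_{k-1}\cdot n_k-1=\frac{2S(I_k/2)\,S(I_k/2+\mu_k)}{S(M_{k-1})S(M_k)},\qquad
n_{k-1}\cdot n_k+1=\frac{2S(x_k)\,S(x_k-\mu_k)}{S(M_{k-1})S(M_k)} .
\label{angles}
\end{equation}

We solve it in terms of $N-1$ plane vectors $w_2,\dots,w_N$ and a Lorentz
transformation $\Omega$. Set $I_k=\frac12w_k^aw_k^a$, which fixes all the $M_k$.
Let $y_k^0$ be the value of $n_{k-1}\cdot n_k$ given by (\ref{angles}), and
\begin{equation}
y_k^a=\frac{w_k^a}{S(M_{k-1})S(M_k)}
\sqrt{\frac{S(I_k/2)}{I_k/2}\,S(I_k/2+\mu_k)\,S(x_k)\,S(x_k-\mu_k)} .
\label{y}
\end{equation}
Multiplying the two equations (\ref{angles}) shows that $y_k\cdot y_k=1$. Let
$\mathsf b(y)$ be the pure boost taking $e$ to $y$, which is analytic for
$y^0\neq-1$. Define
\begin{equation}
\Omega_N=\Omega,\qquad \Omega_{k-1}=\Omega_k\,\mathsf b(y_k),\qquad
n_k=\Omega_ke .
\label{frames}
\end{equation}
This is a chain, which we call $\Psi_c(\Omega,w)$. For a rotation $\rho$ one has
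$\mathsf b(\rho y)=\rho\,\mathsf b(y)\rho^{-1}$. Hence $(\Omega,w)$ and
$(\Omega\rho^{-1},\rho w)$ give the same chain, and we identify them.

For $c=1/\kappa$ we allow all $w$. For $c=i\gamma$ we require
\begin{equation}
M_N=\sum_k\mu_k+\frac12\sum_kw_k^aw_k^a<\frac1{4G}.
\label{ball}
\end{equation}
In both cases the factors under the square root are positive, since
$x_k\le M_k\le M_N$. The map $\Psi_c$ is analytic. It also has an analytic
inverse: $A_k$ determines $M_k$, then $B_k$ determines $n_k$, and
(\ref{frames}) and (\ref{y}) determine $w_k$. The point $w=0$ describes
particles at relative rest. By continuity from this point each particle lies in
the class $C_k$, or on the positive energy shell. In the second case we use
that $Z_k=\cosh cM_k+n_k^0\sinh cM_k>0$.

The image of $\Psi_c$ is open. Indeed a chain close to it has future-directed
$n_k$, so $n_{k-1}\cdot n_k\ge1$. It also has $S(I_k/2+\mu_k)>0$, so
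(\ref{angles}) forces $I_k\geq0$, and (\ref{y}) can be solved for $w_k$. Next,
take a convergent sequence in the image, whose limit, in the gravitational
case, has elliptic $L$. Then $M_N$ stays in a compact part of its range and
$n_N$ converges. So $(\Omega,w)$ has a convergent subsequence, and the limit is
in the image. Since the parameter space is connected, we have shown that:
\begin{itemize}
\item $\Psi_{1/\kappa}$ covers the whole product of the positive energy shells;
\item $\Psi_{i\gamma}$ covers the whole connected component $\cS_0$ of the set
$\{L\ \text{elliptic}\}$ that contains the particles at relative rest.
\end{itemize}

We now compute $\pi_\perp$. By (\ref{perp}) it is tangent to the slices of
constant $n$. By invariance it suffices to consider $\Omega=1$, with
coordinates $w$. Since $DM_k=0$, the term $\beta_n$ does not affect the flow of
$M_k$, and (\ref{chainbr}) gives
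\begin{equation}
\pi_\perp(M_k,B_j)=(n_k\cdot D)B_j\quad(j\le k),\qquad
\pi_\perp(M_k,B_j)=-A_j\,DM_k=0\quad(j>k),
\label{bend}
\end{equation}
while all the $A_j$ are constant along the flow. So $M_k$ rotates
$n_1,\dots,n_{k-1}$ about $n_k$ and fixes the remaining vectors. By
(\ref{frames}) it rotates $w_2,\dots,w_k$ through the same angle and fixes the
other $w_j$. Taking differences, $I_k$ rotates $w_k$ alone. In terms of the
polar angles $\varphi_k$ of $w_k$,
\begin{equation}
\pi_\perp(I_j,I_k)=0,\qquad \pi_\perp(I_j,\varphi_k)=-\delta_{jk}.
\end{equation}

By the Jacobi identity, $\pi_\perp(\varphi_j,\varphi_k)$ commutes with every
$I_l$, so it is a function of the $I_l$ only. Consider the reflection of the
second spatial component of all the $B_k$. It reverses the sign of
$\epsilon^{\mu\nu\rho}$, and therefore of (\ref{chainbr}), of $\beta_n$ and of
$\pi_\perp$. It preserves the slice and the $I_l$, and sends $\varphi_k$ to
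$-\varphi_k$. Hence $\pi_\perp(\varphi_j,\varphi_k)$ is odd under the
reflection. As a function of the $I_l$ it is also even, so it vanishes. By
continuity at $w_k=0$, we obtain everywhere
\begin{equation}
\pi_\perp(w_j^a,w_k^b)=-\delta_{jk}\,\epsilon_{ab},
\label{darboux}
\end{equation}
independently of $c$.

\subsection{The isomorphism for any cosmological constant}

Define
\begin{equation}
\Phi=\Psi_{1/\kappa}\circ\Psi_{i\gamma}^{-1}.
\label{Phi}
\end{equation}
This map commutes with the $D^\mu$ and preserves $n$ and all the $M_k$. By
(\ref{darboux}) it preserves $\pi_\perp$. It therefore carries the bracket
(\ref{split}) to (\ref{product}), and the charges (\ref{charges}) to the
total charges (\ref{partial}).

All the formulas are analytic, also in the $\mu_k$, so we can extend them to
$R$. Then $M_k$ encodes the mass and the spin of the cluster $(1\dots k)$. The
domain $\cS$ of $\Phi$ is as follows.
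\begin{itemize}
\item For $\Lambda=0$, $\cS$ consists of all states whose Lorentz parts lie in
$\cS_0$. The spins are arbitrary.
\item For $\Lambda<0$, we assume $m_k>\sqrt{-\Lambda}\,|s_k|$. Then $\cS$
consists of all states with both components in $\cS_0$.
\item For $\Lambda>0$, the variables $\Omega$, $w_k$ and $M_k$ are complex. We
require that the numbers
\begin{equation}
\mu_k,\quad M_k,\quad x_k,\quad x_k-\mu_k,\quad I_k/2+\mu_k
\qquad\text{lie in}\qquad
\Big\{0<\text{Re}\,x<\frac1{4G},\ \ |\text{Im}\,x|<\frac{\pi\kappa}2\Big\}.
\label{domain}
\end{equation}
We also remove the complex hypersurface where some $Z_k$ of the image chain
vanishes.
\end{itemize}

The last case needs a check. The conditions (\ref{domain}) define a convex set
of values of $(\mu_k,M_k)$, which contains the real values used above. For both
values of $c$, the function $S$ has no zeros in the rectangle, and $\cosh cx$
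is injective there. Since $I_k/2=M_k-x_k$ is a difference of two points of the
rectangle, $S(I_k/2)/(I_k/2)$ is also non-zero. So the square root in (\ref{y})
is single-valued and non-zero, and $y_k^0\neq-1$ by (\ref{angles}). As before,
$\Psi_c$ is then a biholomorphism onto the chains satisfying (\ref{domain}).
The parameter space is connected, because $w_k\mapsto I_k$ is open and has
connected fibres. Hence (\ref{darboux}) holds on it by analytic continuation.

For fixed real parameters the imaginary parts in (\ref{domain}) are
$O(\sqrt\Lambda)$. Every state of the flat sector is thus the limit of states
in $\cS$ as $\Lambda\to0$.

\result{2} \emph{For $G>0$, $\kappa>0$ and any $\Lambda$ and $N$, the map
(\ref{Phi}) is a Poisson isomorphism from the gravitational sector $\cS$, with
the real bracket (\ref{bracket}), onto an open set in the product of $N$
$\kappa$-particles with the same masses and spins. It intertwines the
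symmetries, carries the total charges to the $N$-fold coproduct, and preserves
the mass and spin of each cluster $(1\dots k)$. For $\Lambda\leq0$ its image
consists of all the states with total mass below $1/4G$ (in both components if
$\Lambda<0$).}

\medskip
In particular, $\cS$ carries $N$ mutually commuting copies of the
$\kappa$-algebra. They are obtained from the holonomies by (\ref{y}),
(\ref{frames}) and (\ref{partial}).

\section{$\kappa$-Poincar\'e symmetry of the quantum theory}
\label{sec:quantum}

Let $\Lambda=0$. The Hilbert space ${\cal H}_G$ of $N$ gravitating particles is
the tensor product of the representations $(m_k,s_k)$ of the quantum double of
the Lorentz group~\cite{BMS,MSq}. Its vectors are square integrable
half-densities with values in a Hermitian line bundle over the product of the
elliptic classes of $SU(1,1)$. The Lorentz holonomies act by multiplication,
and the universal cover of the Lorentz group acts diagonally. The base is the
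space of real $i\gamma$-chains with $\mu_k=m_k$. In this section $M_k$, $n_k$
and $\Psi_c$ refer to these real chains.

For $\kappa$-Poincar\'e we use the bicrossproduct basis~\cite{MR}. The momenta
are $E$ and $\tilde P_a=B^a/Z$, the Lorentz subalgebra is undeformed, $J$ is
primitive, and
\begin{equation}
\Delta\tilde K_a=\tilde K_a\ot1+e^{-E/\kappa}\ot\tilde K_a
-\frac1\kappa\,\epsilon_{ab}\tilde P_b\ot J .
\label{bicross}
\end{equation}
The Lorentz generators commute with $A$ and act on $B$ as on a
vector~\cite{KN}. A massive representation is therefore a Wigner representation
on the shell $A=\cosh(m/\kappa)$. Let ${\cal H}_\kappa$ be the tensor product
of $N$ of them, with labels $(m_k,s_k)$.

By (\ref{bicross}), the Lorentz generators of each cluster $(1\dots k)$ are
symmetric first order differential operators with real symbol. They act on
$B_1,\dots,B_k$ as on vectors. They thus define lifts of vector fields to a
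Hermitian line bundle over the real $1/\kappa$-chains. These vector fields are
complete, so the lifts integrate to an action of the universal cover of the
Lorentz group~\cite{Palais}.

In both theories, let $\Sigma_k=n_k\cdot\cJ^{(k)}$ be the spin of the cluster
$(1\dots k)$, where $\cJ^{(k)}$ are its Lorentz generators. The operator
$\Sigma_k$ commutes with the Lorentz generators and momenta of that cluster,
and acts on no other particle. So the $\Sigma_k$ commute with each other and
with the total Lorentz generators. The flow of $\Sigma_k$ rotates the cluster
about $n_k$, and so it covers the rotation (\ref{bend}) of $w_2,\dots,w_k$. A
rotation by $2\pi$ is central and $J$ is additive, which gives
\begin{equation}
e^{2\pi i\Sigma_k}=e^{2\pi i(s_1+\dots+s_k)}.
\end{equation}

Restrict both line bundles to the ball (\ref{ball}) in the slice $\Omega=1$. On
each of them, the operators $\Sigma_k-(s_1+\dots+s_k)$, $k=2,\dots,N$, generate
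an action of a torus. It covers the same linear action on $w$ in the two
cases. It is trivial on the fibre over $w=0$, where all particles are at rest.
Average a unitary connection over the torus, and transport that fibre along the
rays from $w=0$. This gives a unitary trivialization of each bundle which is
equivariant under the torus. Hence the two bundles are equivariantly isomorphic
over the ball.

The stabilizer of the slice is the rotation subgroup, which acts there through
$\Sigma_N$. The isomorphism therefore extends uniquely, by the Lorentz action,
to a unitary bundle map covering $\Phi$ on $\cS_0$. The extension still
intertwines the $\Sigma_k$, since they are Lorentz invariant. Combining it with
the push-forward of half-densities by $\Phi$, we obtain a unitary operator.

\result{3} \emph{For $\Lambda=0$, $G>0$, $\kappa>0$ and arbitrary real spins,
there is a unitary map from the states of ${\cal H}_G$ supported in $\cS_0$
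onto the spectral subspace $M_N<1/4G$ of ${\cal H}_\kappa$. It intertwines the
Lorentz actions and the masses and spins of all clusters $(1\dots k)$, and it
carries the operators (\ref{charges}) to the total $\kappa$-momenta. The
Lorentz generators and the total holonomy of gravity thus generate a
representation of the $\kappa$-Poincar\'e algebra, equivalent to the one given
on that subspace by the $N$-fold coproduct.}

\section{Overlapping clusters}
\label{sec:overlap}

For $N\ge3$ one may ask whether a better map could also preserve the mass and
spin $M_{23}$ of the pair $(23)$. In both theories
\begin{equation}
u:=\cosh cM_{23}=A_1A_3-\lambda\,B_1\cdot B_3 .
\end{equation}
For gravity this is $\frac12\tr(g_2g_3)$. For $\kappa$-particles it follows
from (\ref{pairing}) and coassociativity. By (\ref{bend}), the flow of $M_2$
moves only $B_1$ in this expression. We find
\begin{equation}
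\{M_2,M_{23}\}=-\frac{[B_1,B_2,B_3]}{S(M_2)\,S(M_{23})}.
\label{crossed}
\end{equation}
Both functions are invariant, so this bracket does not depend on any choice of
$r$-matrix.

Let $\Gamma$ be the determinant of the $4\times4$ matrix
$A_iA_j-\lambda B_i\cdot B_j$, with $i,j=0,\dots,3$. It is the Gram determinant
of a curved tetrahedron, familiar from the asymptotics of $6j$
symbols~\cite{TW}. Its diagonal entries are $1$. The others are the values of
$\cosh cx$ at $x=\mu_1,\mu_2,\mu_3,M_2,M_3,M_{23}$. Subtracting $A_i$ times row
$0$ from row $i$ gives $\Gamma=-\lambda^3[B_1,B_2,B_3]^2$. As a polynomial in
$u$, $\Gamma$ is quadratic, with leading coefficient
$\cosh^2cM_2-1=\lambda S(M_2)^2$. Therefore
\begin{equation}
\{M_2,M_{23}\}^2=W_c(M_{23}),\qquad
W_c=-\frac{u^2+\alpha u+\alpha'}{\lambda\,(u^2-1)},
\label{W}
\end{equation}
where $\alpha$ and $\alpha'$ depend only on $\mu_1,\mu_2,\mu_3,M_2,M_3$. They
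are constant along the flow of $M_2$.

Suppose that a Poisson map from an open subset of $\cS$ to a system of
$\kappa$-particles preserves the $R$-valued functions $M_2$ and $M_{23}$. By
(\ref{real}) it preserves their bracket, and it intertwines the flows of the
spin of $(12)$. The triple product in (\ref{crossed}) is generically
invertible, so we can choose an orbit of this flow along which $M_{23}$ varies.
Take Lorentz parts if $\Lambda=0$, or one component if $\Lambda<0$. Along the
orbit we get $W_{i\gamma}(x)=W_{1/\kappa}(x)$ for $x$ on a curve in
$\mathbb C$, each side having its own constants $\alpha,\alpha'$.

The two functions are meromorphic, so they coincide. Let $x\to\infty$ along a
ray that is neither real nor imaginary. Then $u\to\infty$ on both sides and
$W_c\to-1/\lambda$. We obtain
\begin{equation}
\kappa^2=-\frac1{(4\pi G)^2}.
\end{equation}
This is the imaginary coupling of~\cite{Rosati}, and it is impossible when $G$
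and $\kappa$ are real.

\result{4} \emph{For real $G$ and $\kappa$ and any $\Lambda$, no Poisson map
from an open subset of $\cS$ to a system of $\kappa$-particles preserves the
masses and spins of both pairs $(12)$ and $(23)$. This holds whatever the
masses of the $\kappa$-particles, and for any bracket on the holonomies that
gives the gauge invariant functions their Chern-Simons brackets.}

\section{Conclusions}

We have shown that the timelike $\kappa$-(anti-)de Sitter and
$\kappa$-Poincar\'e algebras are symmetries of Chern-Simons (2+1)D gravity with
real Newton's constant. The construction of~\cite{Rosati} concerned one
particle and required an imaginary coupling. Here the symmetry holds for any
genus and number of particles, and in genus zero the coproduct is realized as
the composition law of the particles. For $\Lambda=0$ this remains true on the
Hilbert space.

The results also say how far the identification goes. The value of $\kappa$ is
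free: $\kappa=1/4\pi G$ is allowed, but the total charges and the nested
clusters do not select it. Within the sector $\cS$, Newton's constant shows up
in the bound $1/4G$ on the total mass and in the brackets (\ref{W}) of
overlapping clusters. The latter cannot be matched by any real $\kappa$. This
extends the obstruction of~\cite{MS} from $r$-matrices to arbitrary Poisson
maps, and locates it in systems of at least three particles.

Some questions are left open. Results 2 and 3 concern the holonomies before the
quotient by the braid group, and the map $\Phi$ depends on the ordering of the
particles. For $\Lambda>0$ we have constructed $\Phi$ only on the domain
(\ref{domain}). For $\Lambda\neq0$ our statements are at the level of
Poisson-Hopf algebras, and a unitary equivalence like that of
Sec.~\ref{sec:quantum} remains to be found.

\end{document}
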